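\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\LL}{\mathbb L}
\newcommand{\dd}{\mathrm d}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Div}{div}

\numberwithin{equation}{section}

\title[A short proof of the Nitsche--Hopf conjecture]
{A Short Proof of the Nitsche--Hopf Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the theorem of Kalaj and Zhu that a
minimal graph over a disk of radius \(R\) satisfies the sharp inequality
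\[
        W^2|K|<\frac{\pi^2}{2R^2}
\]
above the center, where \(K\) denotes the Gaussian curvature and
\(W=\sqrt{1+|\nabla u|^2}\).  We pass to the dual maximal graph in Minkowski
space and compare it with Lorentz images of the surfaces
\(\sin t=b\cos y-a\cos x\), \(a+b=1\).  The point of contact can always be
taken on the level \(t=0\).  The estimate then reduces to the Cauchy--Schwarz
inequality and the bounds \(2\theta/\pi\le\sin\theta\le\theta\) on
\([0,\pi/2]\).
\end{abstract}

\maketitle

\section{Introduction and main results}

A minimal graph which extends over a large disk must be nearly flat above the
center, and it is an old question how flat it has to be.  Let \(S\) be the
graph of a solution \(u\) of
\[
        \Div\frac{\nabla u}{W}=0,\qquad W=\sqrt{1+|\nabla u|^2},
\]
on a disk of radius \(R\), and let
\[
        K=\frac{u_{xx}u_{yy}-u_{xy}^2}{W^4}
\]
be its Gaussian curvature.

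Heinz \cite{Heinz} bounded \(R^2|K|\) at the center by an absolute constant,
and Hopf \cite{Hopf} did the same for \(R^2W^2|K|\).  When the tangent plane
is horizontal, Finn and Osserman \cite{FO} found the best constant,
\(\pi^2/2\), by comparison with Scherk's surface.  The Nitsche--Hopf
conjecture asserts that this constant works in Hopf's inequality for every
slope; see \cite{KZ} for its history and for Nitsche's results in symmetric
cases.  Building on a comparison theorem of Kalaj \cite{Kalaj}, Kalaj and
Melentijevi\'c \cite{KM} obtained the constant \(\pi^2/2\) in Heinz's
inequality.  Kalaj and Zhu \cite{KZ} then settled the full conjecture.

Our aim is to give a simpler proof of their theorem.

\begin{theorem}[Sharp Hopf estimate, Kalaj--Zhu]\label{thm:main}
If \(S\) is a minimal graph over a disk of radius \(R\) and \(\xi\in S\) lies
above the center, then
\[
        W(\xi)^2|K(\xi)|<\frac{\pi^2}{2R^2}.
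\]
No smaller constant can replace \(\pi^2/2\).
\end{theorem}

The proof in \cite{KZ} uses the extremal comparison surfaces of \cite{KM},
which are Scherk-type graphs over bicentric quadrilaterals.  Their existence
rests on the theory of harmonic mappings with prescribed dilatation.  All four
vertices are required to lie on the circle, and the point above the center is
then known only through a transcendental equation.  Its root is controlled in
\cite{KZ} by a barrier argument and two polynomial positivity certificates.

For a comparison argument it is enough that the vertices lie in the closed
disk.  We use this freedom to write down the surface and the point of contact
explicitly.  The natural setting is Minkowski space
\(\LL^3=(\R^3,\dd x^2+\dd y^2-\dd t^2)\).  Following Calabi \cite{Calabi}, we
associate with \(S\) the \emph{dual graph}
\(S^*=\{t=v(x,y)\}\subset\LL^3\), where
\begin{equation}\label{eq:dual}
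        \dd v=\frac{-u_y\,\dd x+u_x\,\dd y}{W}.
\end{equation}
The form on the right is closed by the minimal surface equation.

For \(a,b>0\), let \(\LL_{a,b}\) be \(\R^3\) with the metric
\(a\,\dd x^2+b\,\dd y^2-\dd t^2\).  When \(a+b=1\), consider the closed
topological disk
\begin{equation}\label{eq:scherk}
        \Sigma_{a,b}=
        \Bigl\{\sin t=b\cos y-a\cos x,\quad |x|+|y|\le\pi,\quad
        |t|\le\frac\pi2\Bigr\}\subset\LL_{a,b},
\end{equation}
with the four \emph{vertices} \((\pm\pi,0,\pi/2)\) and \((0,\pm\pi,-\pi/2)\).
A \emph{Scherk patch} is the image of some \(\Sigma_{a,b}\) under a linear
isometry \(\LL_{a,b}\to\LL^3\), followed by a dilation and a translation.  Two
surfaces \emph{osculate} at a common interior point if they have the same
tangent plane and the same second fundamental form there.  We write \(\D\) for
the open unit disk.

The inequality in Theorem~\ref{thm:main} is an immediate consequence of the
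next two results.

\begin{theorem}[Comparison principle]\label{thm:comparison}
Let \(S\) be a minimal graph over \(\D\).  A Scherk patch whose vertices lie
in \(\overline\D\times\R\) cannot osculate \(S^*\).
\end{theorem}

\begin{theorem}[Osculating patch]\label{thm:patch}
Let \(S\) be a minimal graph over \(\D\), and assume that \(K(\xi)\ne0\) at
the point \(\xi\) above the origin.  Then \(S^*\) is osculated above the
origin by a Scherk patch whose vertices lie in the cylinder
\[
        x^2+y^2\le\frac{\pi^2}{2W(\xi)^2|K(\xi)|}.
\]
\end{theorem}

Theorem~\ref{thm:comparison} is a dual form of the argument of Finn and
Osserman, which is also used in \cite{Kalaj,KM}; the count of nodal domains
goes back to Rad\'o \cite{Rado}.  The function \(v\) is a basic tool of
Jenkins and Serrin \cite{JS}, and Akamine and Fujino \cite{AF} showed that
infinite boundary values of \(u\) correspond to lightlike boundary segments of
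the dual graph.  The surfaces \eqref{eq:scherk} are not new either.  They are
the duals of Scherk's graphs over rhombi, and they belong to the class of
separable surfaces studied in \cite{KL}.  We took their equation from the
relation among harmonic measures in \cite[Section~3.3]{KZ}, reading the
variables \(\pi V\), \(\pi T\), \(\pi(U-\frac12)\) of that paper as the
coordinates \(x,y,t\).

The new step is Theorem~\ref{thm:patch}.  First, we choose an explicit
two-parameter family of points on the level \(t=0\) of the surfaces
\eqref{eq:scherk}, with a timelike axis through each.  Second, we bound the
distance from the vertices to the axis.  Finally, a winding number shows that
the axis takes every possible position relative to the surface.

No result of \cite{Kalaj,KM,KZ} is assumed.  From elliptic theory we need only
the maximum principle and the analyticity of minimal graphs, together with the
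solvability of the Dirichlet problem on a disk for the sharpness assertion.
The two-sided bound for the bicentric family in \cite{KZ} is bypassed, and we
do not reprove it.

Section~\ref{sec:dual} expresses \(W^2|K|\) in terms of the dual graph.
Theorems~\ref{thm:comparison} and~\ref{thm:patch} are proved in
Sections~\ref{sec:scherk} and~\ref{sec:patch}.  In
Section~\ref{sec:completion} we deduce the estimate and verify its sharpness.

\section{The dual graph and the curvature identity}\label{sec:dual}

\subsection{Maximal graphs}

Consider a graph \(t=\psi(x,y)\) in \(\LL_{a,b}\), and put
\[
        \nabla\psi=\Bigl(\frac{\psi_x}a,\frac{\psi_y}b\Bigr),\qquad
        |\nabla\psi|^2=\frac{\psi_x^2}a+\frac{\psi_y^2}b.
\]
The graph is spacelike if \(|\nabla\psi|<1\).  Its future unit normal and its
second fundamental form \(\II(X,Y)=\ip{\dd\nu(X)}{Y}\) are then
\[
        \nu=(\nu_1,\nu_2,\nu_3)=\frac{(\nabla\psi,1)}{\sqrt{1-|\nabla\psi|^2}},
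        \qquad \II=\nu_3\,D^2\psi .
\]
In particular, osculating graphs agree to second order.  In the coordinates
\((x,y)\), the shape operator \(\dd\nu\) is the Jacobian matrix of
\((\nu_1,\nu_2)\).  The graph is \emph{maximal} if this matrix has trace zero.
Its eigenvalues are then \(\pm k\), with \(k\ge0\).  Isometries and dilations
preserve maximality, and a dilation by \(\lambda>0\) divides \(k\) by
\(\lambda\).

At a point where \(k>0\), call an orthonormal tangent basis \(E_+,E_-\) an
\emph{asymptotic frame} if
\[
        \II(E_+,E_+)=\II(E_-,E_-)=0,\qquad \II(E_+,E_-)=k.
\]
Such a frame is obtained by bisecting the principal directions.

Let \(e\) be a future unit timelike vector.  Its \emph{tilt} in this frame is
\(\tau=(\tau_+,\tau_-)\in\R^2\), where \(\tau_\pm=\ip{e}{E_\pm}\).  The tilt
determines \(e\), because
\begin{equation}\label{eq:tilt}
        e=\tau_+E_++\tau_-E_-+w\nu,\qquad
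        w:=-\ip{e}{\nu}=\sqrt{1+|\tau|^2}.
\end{equation}
We denote by \(\|X\|_e\) the length of the orthogonal projection of \(X\) onto
\(e^\perp\), so that
\[
        \|X\|_e^2=\ip XX+\ip Xe^2 .
\]
Adding a multiple of \(e\) to \(X\) does not change \(\|X\|_e\).  For
\(e_3=(0,0,1)\in\LL^3\) we have \(\|(x,y,t)\|_{e_3}^2=x^2+y^2\).

\subsection{The normalized curvature}

\begin{lemma}[Curvature identity]\label{lem:dual}
The dual graph \(S^*\) is spacelike and maximal.  With \(e=e_3\) in
\eqref{eq:tilt},
\[
        W^2|K|=\frac{k^2}{w^2}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:dual}, \(1-|\nabla v|^2=W^{-2}\).  Hence \(\nu=(-u_y,u_x,W)\) and
\(w=W\).  The Jacobian matrix of \((-u_y,u_x)\) has trace zero and determinant
\(u_{xx}u_{yy}-u_{xy}^2=W^4K\).  Thus \(k^2=W^4|K|\).
\end{proof}

\section{The Scherk patches and the comparison principle}\label{sec:scherk}

\subsection{The model surfaces}

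\begin{lemma}[Geometry of \(\Sigma_{a,b}\)]\label{lem:scherk}
The boundary of \(\Sigma_{a,b}\) consists of four lightlike segments.  Its
interior is a spacelike maximal graph contained in the open tetrahedron
spanned by the vertices, and there
\begin{equation}\label{eq:normal}
        k=\frac1{\sqrt{ab}\,(\cos x+\cos y)},\qquad
        \nu=k\,(\sin x,-\sin y,\cos t).
\end{equation}
\end{lemma}

\begin{proof}
The function \(C=\cos x+\cos y\) is positive for \(|x|+|y|<\pi\) and vanishes
for \(|x|+|y|=\pi\).  Since \(a+b=1\), the equation of the surface can be
written as
\[
        \sin t=-\cos x+bC=\cos y-aC.
\]
At interior points we therefore have
\[
        |x|-\frac\pi2<t<\frac\pi2-|y|,
\]
and these inequalities define the open tetrahedron.  On the boundary both
become equalities.  This gives four segments with directions
\((\pm1,\pm1,1)\), which are lightlike.

In the interior, write \(t=\psi(x,y)\).  Then
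\(\nabla\psi=(\sin x,-\sin y)/\cos t\), and
\[
        (1-|\nabla\psi|^2)\cos^2t
        =a\cos^2x+b\cos^2y-(b\cos y-a\cos x)^2=abC^2 .
\]
So the graph is spacelike, and \(\nu=(\sin x,-\sin y,\cos t)/(\sqrt{ab}\,C)\).
The Jacobian matrix of \((\nu_1,\nu_2)\) is
\[
        \frac1{\sqrt{ab}\,C^2}
        \begin{pmatrix}
        1+\cos x\cos y&\sin x\sin y\\
        -\sin x\sin y&-1-\cos x\cos y
        \end{pmatrix}.
\]
Its trace is zero.  Its determinant is \(-1/(abC^2)\), because
\((1+\cos x\cos y)^2-\sin^2x\sin^2y=C^2\).
\end{proof}

\subsection{The comparison argument}

\begin{proof}[Proof of Theorem~\ref{thm:comparison}]
Suppose that such a patch \(\Sigma\) osculates \(S^*\) at a point \(p\).  By
Lemma~\ref{lem:scherk}, \(\Sigma\) lies in \(\overline\D\times\R\) and its
interior lies in \(\D\times\R\).  Since \(|\nabla v|<1\) in \(\D\), the
function \(v\) extends continuously to \(\overline\D\), and integration along
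chords gives
\[
        |v(z)-v(z')|<|z-z'|,\qquad z,z'\in\overline\D,\quad z\ne z'.
\]
Hence no two distinct points of its graph are joined by a lightlike segment.
The continuous function
\[
        F=t-v(x,y)\quad\text{on }\Sigma
\]
thus has at most one zero on each edge, and at most four on
\(\partial\Sigma\).

Near an interior point, the spacelike surface \(\Sigma\) is a graph
\(t=\tilde v(x,y)\), and \(F=\tilde v-v\).  Both \(v\) and \(\tilde v\) are
real analytic solutions of \(\Div Z(\nabla v)=0\), where
\(Z(q)=q/\sqrt{1-|q|^2}\).  Subtraction gives
\[
        \Div(A\nabla F)=0,\qquad
        A=\int_0^1DZ(\nabla v+r\nabla F)\,\dd r,
\]
and \(A\) is analytic, symmetric and positive definite.  So \(F\) obeys the
strong maximum principle in the interior of \(\Sigma\), and every component of
\(\{F\ne0\}\) meets \(\partial\Sigma\).  It follows that \(\{F\ne0\}\) has at
most four components.

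Since \(F\not\equiv0\), its Taylor series at \(p\) begins with a nonzero
homogeneous polynomial \(H\), whose degree \(n\) is at least three by
osculation.  The terms of lowest order in the equation give
\(\Div(A(p)\nabla H)=0\).  After a linear change of variables, \(H\) is
therefore a multiple of \(r^n\cos n\theta\) in polar coordinates.  Hence there
are \(2n\ge6\) short rays issuing from \(p\) on which, apart from \(p\), the
function \(F\) is alternately positive and negative.

Two of these rays lie in the same component of \(\{F\ne0\}\), say one where
\(F>0\).  Joining them in this component, we obtain a Jordan curve \(\Gamma\)
in the disk \(\Sigma\) which follows the two rays near \(p\) and on which
\(F\ge0\).  Near \(p\), one of the two sectors between these rays lies inside
\(\Gamma\).  Each sector contains a negative ray.  So \(F\) takes negative
values inside \(\Gamma\), contrary to the maximum principle.
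\end{proof}

\section{Construction of the osculating patch}\label{sec:patch}

\subsection{Parameters}

For \((\alpha,\beta)\in(-1,1)^2\), put
\[
        x_0=\frac{\pi\alpha}2,\qquad y_0=\frac{\pi\beta}2,\qquad
        a=\frac{\cos y_0}{\cos x_0+\cos y_0},\qquad
        b=\frac{\cos x_0}{\cos x_0+\cos y_0}.
\]
Then \(a+b=1\) and \(a\cos x_0=b\cos y_0\), so that
\[
        p=(x_0,y_0,0)
\]
is an interior point of \(\Sigma_{a,b}\).  As the direction of the axis we
take the future unit timelike vector
\[
        e=\frac{(-\alpha,\beta,1)}{\sqrt{1-s}}\in\LL_{a,b},\qquad
        s=a\alpha^2+b\beta^2<1.
\]
Let \(k_0\) and \(w_0\) be the values of \(k\) and \(w=-\ip e\nu\) at \(p\).
From \eqref{eq:normal} and the inequality \(r\sin(\pi r/2)\ge r^2\), valid for
\(|r|\le1\), we get
\begin{equation}\label{eq:kw}
        k_0=\frac1{\sqrt{\cos x_0\cos y_0}},\qquad
        \frac{w_0}{k_0}
        =\frac{1+a\alpha\sin x_0+b\beta\sin y_0}{\sqrt{1-s}}
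        \ge\frac{1+s}{\sqrt{1-s}}.
\end{equation}

\subsection{The distance from the vertices to the axis}

\begin{lemma}[Vertex estimate]\label{lem:vertex}
Every vertex \(P\) of \(\Sigma_{a,b}\) satisfies
\[
        \|P-p\|_e^2\le\frac{\pi^2}{2}\,\frac{w_0^2}{k_0^2}.
\]
\end{lemma}

\begin{proof}
Slide the vertex along \(e\) to the plane \(t=0\):
\[
\begin{aligned}
        (\pm\pi,0,\tfrac\pi2)-p
        &=\pi(\pm1,-\beta,0)+\tfrac\pi2(-\alpha,\beta,1),\\
        (0,\pm\pi,-\tfrac\pi2)-p
        &=\pi(-\alpha,\pm1,0)-\tfrac\pi2(-\alpha,\beta,1).
\end{aligned}
\]
Thus \(\|P-p\|_e=\pi\|X\|_e\), where \(X=(\pm1,-\beta,0)\) or
\(X=(-\alpha,\pm1,0)\).  In the first case \(\ip XX=s+a(1-\alpha^2)\), and in
the second \(\ip XX=s+b(1-\beta^2)\).  Since \(\cos y_0\le1\),
\[
        a\le\frac1{1+\cos x_0}=\frac1{2\bigl(1-\sin^2(\pi\alpha/4)\bigr)}
        \le\frac1{2(1-\alpha^2)},
\]
and likewise \(b(1-\beta^2)\le\frac12\).  In both cases, then,
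\[
        \ip XX\le s+\frac12\le\frac{(1+s)^2}2.
\]
The Cauchy--Schwarz inequality in the plane \(t=0\) gives
\(\ip Xe^2\le\frac{s}{1-s}\ip XX\).  Hence, by \eqref{eq:kw},
\[
        \|X\|_e^2\le\frac{\ip XX}{1-s}\le\frac{(1+s)^2}{2(1-s)}
        \le\frac{w_0^2}{2k_0^2}.\qedhere
\]
\end{proof}

\subsection{The tilt of the axis}

\begin{lemma}[Every tilt occurs]\label{lem:onto}
For each \(\tau^*\in\R^2\) there are \((\alpha,\beta)\in(-1,1)^2\) and an
asymptotic frame of \(\Sigma_{a,b}\) at \(p\) in which \(e\) has tilt
\(\tau^*\).
\end{lemma}

\begin{proof}
Differentiate \(\sin\psi=b\cos y-a\cos x\) twice at \((x_0,y_0)\), where
\(\psi=0\).  This gives
\[
        \dd\psi=a\sin x_0\,\dd x-b\sin y_0\,\dd y,\qquad
        D^2\psi=a\cos x_0\,(\dd x^2-\dd y^2).
\]
So the tangent vectors \(T_\pm=(1,\pm1,a\sin x_0\mp b\sin y_0)\) satisfy
\(\II(T_\pm,T_\pm)=0\) and \(\II(T_+,T_-)>0\).  They are orthogonal, since
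\[
        \ip{T_+}{T_-}=a-b-a^2\sin^2x_0+b^2\sin^2y_0=a-b-a^2+b^2=0.
\]
Therefore \(E_\pm=T_\pm/\ip{T_\pm}{T_\pm}^{1/2}\) is an asymptotic frame.  In
this frame the tilt of \(e\) is
\[
        \tau_\pm=\frac{-a(\alpha+\sin x_0)\pm b(\beta+\sin y_0)}
        {\sqrt{(1-s)\ip{T_\pm}{T_\pm}}}.
\]
The map \(\tau:(-1,1)^2\to\R^2\) is continuous, and
\(\tau(-\alpha,-\beta)=-\tau(\alpha,\beta)\).  By \eqref{eq:tilt} and
\eqref{eq:kw},
\[
        \sqrt{1+|\tau|^2}=w_0\ge k_0\longrightarrow\infty
        \qquad\text{as }\max\{|\alpha|,|\beta|\}\to1.
\]
Choose \(0<r<1\) so that \(|\tau|>|\tau^*|\) on the boundary of \([-r,r]^2\).
Since \(\tau\) is odd, its argument changes by the same odd multiple of
\(\pi\) along each half of this boundary.  The image curve thus has nonzero
winding number about \(0\), and hence about \(\tau^*\).  It follows that
\(\tau\) takes the value \(\tau^*\) in \([-r,r]^2\).
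\end{proof}

\subsection{Placing the patch}

\begin{proof}[Proof of Theorem~\ref{thm:patch}]
Let \(p^*\) be the point of \(S^*\) above the origin, and let
\(\nu^*,k^*,w^*\) be the values there of \(\nu,k,w\), with \(w\) taken for the
vector \(e_3\).  By Lemma~\ref{lem:dual}, \(k^*>0\).  Fix an asymptotic frame
\(E_\pm^*\) at \(p^*\), and let \(\tau^*\) be the tilt of \(e_3\).  Choose
\((\alpha,\beta)\) and \(E_\pm\) by Lemma~\ref{lem:onto}.

Let \(\Lambda:\LL_{a,b}\to\LL^3\) be the linear isometry which sends
\(E_+,E_-,\nu(p)\) to \(E_+^*,E_-^*,\nu^*\).  The two tilts agree, so
\eqref{eq:tilt} gives \(\Lambda e=e_3\) and \(w_0=w^*\).  The Scherk patch
\[
        \Sigma=p^*+\frac{k_0}{k^*}\,\Lambda(\Sigma_{a,b}-p)
\]
passes through \(p^*\) with normal \(\nu^*\), principal curvatures
\(\pm k^*\), and asymptotic frame \(E_\pm^*\).  Hence it osculates \(S^*\).
By Lemmas~\ref{lem:vertex} and~\ref{lem:dual}, the vertex \((x,y,t)\) of
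\(\Sigma\) corresponding to a vertex \(P\) of \(\Sigma_{a,b}\) satisfies
\[
        x^2+y^2=\Bigl(\frac{k_0}{k^*}\Bigr)^2\|P-p\|_e^2
        \le\frac{\pi^2}2\Bigl(\frac{w^*}{k^*}\Bigr)^2
        =\frac{\pi^2}{2W(\xi)^2|K(\xi)|}.\qedhere
\]
\end{proof}

\section{Completion of the proof}\label{sec:completion}

\subsection{The strict inequality}

The quantity \(R^2W^2|K|\) is invariant under translations and dilations, so
we may assume that the disk is \(\D\).  If \(W(\xi)^2|K(\xi)|\ge\pi^2/2\),
then Theorem~\ref{thm:patch} yields a Scherk patch which osculates \(S^*\) and
has its vertices in \(\overline\D\times\R\).  This contradicts
Theorem~\ref{thm:comparison}.

\subsection{Sharpness}

Sharpness is due to Finn and Osserman \cite{FO}; we include a proof for
completeness.  For smooth boundary values on a disk, the minimal surface
equation has a unique solution which is continuous up to the boundary; see
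\cite[Chapters~14 and~16]{GT}.  Let \(u_n\) be the solution on \(\D\) with
boundary values \(n(x^2-y^2)\).  By uniqueness, \(u_n\) is even in each
variable and \(u_n(y,x)=-u_n(x,y)\).  So \(u_n\) vanishes on the diagonals,
and at the origin
\[
        \nabla u_n=0,\qquad W^2|K|=(\partial_x^2u_n)^2 .
\]
Let \(\Omega=\D\cap\{|y|<x\}\).  The inequality
\begin{equation}\label{eq:plane}
        u_n\ge n\bigl(x-1/\sqrt2\bigr)
\end{equation}
holds on \(\partial\Omega\), and hence on \(\overline\Omega\) by the maximum
principle.

Fix \(0<c<\pi/\sqrt2\), and choose \(d\) with
\(1/\sqrt2<d<\min\{1,\pi/(2c)\}\).  Scherk's solution
\[
        \sigma(x,y)=\frac1c\log\frac{\cos cy}{\cos cx}
        =\int_{|y|}^x\tan(cr)\,\dd r
\]
is at most a constant multiple of \(x^2-y^2\) for \(|y|\le x\le d\).  For
large \(n\) we therefore have \(u_n\ge\sigma\) on the boundary of
\(\Omega\cap\{x<d\}\); on the side \(x=d\) this follows from
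\eqref{eq:plane}.  By the maximum principle, \(u_n\ge\sigma\) inside as well.
Restricting to the positive \(x\)-axis, we find
\(\partial_x^2u_n(0)\ge\sigma_{xx}(0)=c\).  Thus \(W^2|K|\ge c^2\) at the
origin.  Since \(c^2\) can be taken arbitrarily close to \(\pi^2/2\), the
proof of Theorem~\ref{thm:main} is complete.\qed

\begin{thebibliography}{99}

\bibitem{AF}
S.~Akamine and H.~Fujino,
\emph{Duality of boundary value problems for minimal and maximal surfaces},
arXiv:1909.00975.

\bibitem{Calabi}
E.~Calabi,
\emph{Examples of Bernstein problems for some nonlinear equations},
Global Analysis, Proc. Sympos. Pure Math., vol.~15, Amer. Math. Soc., 1970,
223--230.

\bibitem{FO}
R.~Finn and R.~Osserman,
\emph{On the Gauss curvature of non-parametric minimal surfaces},
J. Analyse Math. \textbf{12} (1964), 351--364.

\bibitem{GT}
D.~Gilbarg and N.~S. Trudinger,
\emph{Elliptic Partial Differential Equations of Second Order},
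2nd ed., Springer, Berlin, 1983.

\bibitem{Heinz}
E.~Heinz,
\emph{\"Uber die L\"osungen der Minimalfl\"achengleichung},
Nachr. Akad. Wiss. G\"ottingen Math.-Phys. Kl. (1952), 51--56.

\bibitem{Hopf}
E.~Hopf,
\emph{On an inequality for minimal surfaces \(z=z(x,y)\)},
J. Rational Mech. Anal. \textbf{2} (1953), 519--522.

\bibitem{JS}
H.~Jenkins and J.~Serrin,
\emph{Variational problems of minimal surface type. II. Boundary value
problems for the minimal surface equation},
Arch. Rational Mech. Anal. \textbf{21} (1966), 321--342.

\bibitem{Kalaj}
D.~Kalaj,
\emph{Curvature of minimal graphs},
arXiv:2108.09447.

\bibitem{KM}
D.~Kalaj and P.~Melentijevi\'c,
\emph{Gaussian curvature conjecture for minimal graphs},
arXiv:2111.14687.

\bibitem{KZ}
D.~Kalaj and J.-F.~Zhu,
\emph{The Nitsche--Hopf conjecture for minimal graphs},
arXiv:2605.10140.

\bibitem{KL}
S.~Kaya and R.~L\'opez,
\emph{Classification of zero mean curvature surfaces of separable type in
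Lorentz--Minkowski space},
arXiv:2005.07663.

\bibitem{Rado}
T.~Rad\'o,
\emph{On the Problem of Plateau},
Springer, Berlin, 1933.

\end{thebibliography}

\end{document}
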